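\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{scenario}[theorem]{Scenario}

\newcommand{\dichi}{\vec{\chi}}
\newcommand{\dP}[1]{\vec{P}_{#1}}
\newcommand{\sm}{\setminus}
\newcommand{\w}[1]{\mathsf{#1}}
\newcommand{\stmt}[2]{\begin{equation}\label{#1}\parbox{0.85\textwidth}{\itshape #2}\end{equation}}

\title{The directed Gyárfás--Sumner conjecture:\\ a quasi-polynomial bound for $P_4$ and a counterexample for $P_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dichromatic number of an oriented graph is the least number of acyclic sets that partition its vertices. Aboulker, Charbit, and Naserasr conjectured that excluding any fixed oriented forest as an induced subgraph bounds the dichromatic number by a function of the clique number $\omega$. Cook, Masařík, Pilipczuk, Reinald, and Souza proved this for the orientations of the four-vertex path, with the bound $(\omega+7)^{\omega+8.5}$.

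We lower their bound to $\omega^{O(\log\omega)}$. We also show that the conjecture is false: there are oriented graphs with clique number at most four, no induced directed path on six vertices, and arbitrarily large dichromatic number. If six is replaced by ten, the examples can be made triangle-free.
\end{abstract}

\section{Introduction}

Which induced subgraphs must appear in a graph whose chromatic number is much larger than its clique number? Since large chromatic number is compatible with large girth, only forests can be forced. Gyárfás \cite{Gy} and Sumner \cite{Su} conjectured that every forest is forced. This paper is about the version of their conjecture for directed graphs.

An \emph{oriented graph} is a finite digraph without loops, parallel arcs, or directed cycles of length two. It is \emph{$H$-free} if it has no induced subdigraph isomorphic to $H$. Adjacency, cliques, the clique number $\omega(D)$, and the chromatic number $\chi(D)$ refer to the underlying graph of $D$. A \emph{dicoloring} is a vertex coloring without monochromatic directed cycles. The \emph{dichromatic number} $\dichi(D)$ is the least number of colors in a dicoloring \cite{NL}. We call $H$ \emph{$\dichi$-bounding} if there is a function $f$ such that $\dichi(D)\le f(\omega(D))$ for all $H$-free oriented graphs $D$. We write $P_n$ for the path on $n$ vertices and $\dP n$ for the directed path on $n$ vertices.

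\begin{conjecture}[Aboulker, Charbit, and Naserasr \cite{ACN}]\label{con:acn}
Every oriented forest is $\dichi$-bounding.
\end{conjecture}

The main evidence for Conjecture~\ref{con:acn} is the following.
\begin{itemize}
\item Chudnovsky, Scott, and Seymour \cite{CSS} proved it for oriented stars and for the paths $\to\leftarrow\leftarrow$ and $\leftarrow\leftarrow\to$. In these cases they bound $\chi$ itself.
\item Cook, Masařík, Pilipczuk, Reinald, and Souza \cite{CMPRS} proved it for every orientation of $P_4$, with $f(\omega)=(\omega+7)^{\omega+8.5}$. They asked for better bounds. They also asked whether the conjecture fails for some oriented path in triangle-free oriented graphs.
\item Aboulker, Aubian, Charbit, and Thomassé \cite{AACT} showed that triangle-free $\dP6$-free oriented graphs have bounded dichromatic number. Mahmoud, Prazyan, and Ratul \cite{MPR} recently settled the triangle-free case for most oriented trees on five vertices.
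\end{itemize}
A companion conjecture of \cite{ACN}, about star forests and non-transitive tournaments, is known to be false \cite{AAC,AK}. Those counterexamples have unbounded clique number, so they do not affect Conjecture~\ref{con:acn}.

\subsection{Our contributions}

Our first result replaces the super-exponential bound of \cite{CMPRS} by a quasi-polynomial one. Logarithms are to base two, and we have not optimized the constant.

\begin{theorem}\label{thm:upper}
Let $H$ be an orientation of $P_4$. Every nonempty $H$-free oriented graph $D$ satisfies
\[\dichi(D)\le \omega(D)^{300\log\omega(D)}.\]
\end{theorem}

For $\to\leftarrow\leftarrow$ and $\leftarrow\leftarrow\to$ this gives a quasi-polynomial bound on the ordinary chromatic number too (Corollary~\ref{cor:chi}). The bound in \cite{CSS} is doubly exponential.

Our second result shows that no bound of any size exists once the path has two more vertices.

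\begin{theorem}\label{thm:lower}
For every integer $k$ there are oriented graphs $D_2,D_3,D_4$, each with dichromatic number greater than $k$, such that
\begin{itemize}
\item $D_4$ is $\dP6$-free and $\omega(D_4)\le4$,
\item $D_3$ is $\dP7$-free and $\omega(D_3)\le3$, and
\item $D_2$ is $\dP{10}$-free and triangle-free.
\end{itemize}
In particular, Conjecture~\ref{con:acn} fails for every oriented forest that contains $\dP6$.
\end{theorem}

The third item answers the question of \cite{CMPRS} on triangle-free graphs. By \cite{AACT}, triangles cannot be avoided in the first item. We do not decide whether $\dP5$ is $\dichi$-bounding, nor whether Theorem~\ref{thm:upper} holds with a polynomial.

\paragraph{Structure of the paper and proof overview.}
The induction in \cite{CMPRS} loses a factor of order $\omega$ each time the clique number drops by one. We lose a polynomial factor each time it drops by a constant \emph{proportion}. Scott, Seymour, and Spirkl \cite{SSS} used a recursion of this kind for undirected $P_5$-free graphs.

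Section~\ref{sec:prelim} collects the basic tools. In Section~\ref{sec:oneside} we average over the arcs of a large clique. This shows that, outside a set that induction can handle, every vertex has an in- or out-neighborhood of small dichromatic number. In Section~\ref{sec:dipolar} we assume that all out-neighborhoods are small, and we build a dipolar set around a closed tournament. Dipolar sets come from \cite{ACN}. Closed tournaments, strong neighbors, the partition by first neighbors, and the analysis of the closing path come from \cite{CMPRS}. The new point is that only one part of our dipolar set is expensive to color, so the cost of lowering the clique number by one becomes additive. Section~\ref{sec:bound} completes the proof of Theorem~\ref{thm:upper}.

Section~\ref{sec:counter} proves Theorem~\ref{thm:lower} and can be read on its own. It combines two known ideas. The first is to join vertices of an oriented Zykov graph according to their distance modulo an integer, as done by Kierstead and Trotter \cite{KT} and by Carbonero, Hompe, Moore, and Spirkl \cite{CHMS}. The second is to take short directed paths as vertices, as in shift graphs and iterated line digraphs \cite{EH,HE}.

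\section{Preliminaries}\label{sec:prelim}

We write $N^+(v)$ and $N^-(v)$ for the out- and in-neighborhood of $v$. For $\varepsilon\in\{+,-\}$, the members of $N^\varepsilon(v)$ are the \emph{$\varepsilon$-neighbors} of $v$. Put $N(v)=N^+(v)\cup N^-(v)$ and $N[v]=N(v)\cup\{v\}$. For a vertex set $X$, put $N[X]=\bigcup_{x\in X}N[x]$ and $N^+[X]=X\cup\bigcup_{x\in X}N^+(x)$. We abbreviate $\dichi(D[X])$ and $\omega(D[X])$ to $\dichi(X)$ and $\omega(X)$. Two disjoint sets are \emph{complete} to each other if every vertex of one is adjacent to every vertex of the other. We often use that $\dichi$ is subadditive over unions and equals its maximum over the strong components.

Let $H$ be an orientation of $P_4$. Name its vertices $a,b,c,d$ along the path so that $b\to c$. Define the signs $\alpha,\beta$ by $a\in N^\alpha(b)$ and $d\in N^\beta(c)$. Thus $(\alpha,\beta)=(-,+)$ for $\dP4$, and $(\alpha,\beta)=(+,-)$ for the antidirected path. The other two orientations have $\alpha=\beta$. Being $H$-free means the following.

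\begin{observation}\label{obs:rule}
If $b\to c$ is an arc of an $H$-free oriented graph, then $N^\alpha(b)\sm N[c]$ is complete to $N^\beta(c)\sm N[b]$.
\end{observation}

An \emph{$\varepsilon$-search} is a sequence of vertices $z_1,\dots,z_n$, with repetitions allowed, in which every term but the first has an $\varepsilon$-neighbor among the earlier terms. For a vertex $w$, let $i(w)$ be the least $i$ such that $w$ is adjacent to $z_i$, with $i(w)=\infty$ if there is none. We call $z_{i(w)}$ the \emph{first neighbor} of $w$.

\begin{lemma}\label{lem:search}
Let $z_1,\dots,z_n$ be vertices of an $H$-free oriented graph, and let $w\notin N[z_1]$ have a first neighbor $z_i$.
\begin{itemize}
\item[(a)] If the sequence is a $\beta$-search and $w\to z_i$, then every $\alpha$-neighbor $w'$ of $w$ has $i(w')\le i$.
\item[(b)] If the sequence is an $\alpha$-search and $z_i\to w$, then every $\beta$-neighbor $w'$ of $w$ has $i(w')\le i$.
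\end{itemize}
The set of all $w$ as in (a) has dichromatic number at most $\max_j\dichi(N^-(z_j))$. The set of all $w$ as in (b) has dichromatic number at most $\max_j\dichi(N^+(z_j))$.
\end{lemma}
\begin{proof}
We prove (a); the proof of (b) is symmetric. Note that $i\ge2$, and that $i(z_j)<j$ for all $j\ge2$. Let $u$ be a $\beta$-neighbor of $z_i$ that occurs earlier in the sequence. Then $u\notin N[w]$. If $i(w')>i$, then $w'\notin N[z_i]$. So Observation~\ref{obs:rule} for the arc $w\to z_i$ makes $w'$ adjacent to $u$, a contradiction.

It follows that $i(\cdot)$ is constant on every directed cycle formed by vertices as in (a). The vertices with value $j$ lie in $N^-(z_j)$, and we may use the same colors for all $j$.
\end{proof}

Let $T\subseteq S\subseteq V(D)$. We call $T$ a \emph{pole} of $S$ if, for some sign $\varepsilon$, no vertex of $T$ has an $\varepsilon$-neighbor outside $S$. A nonempty set that can be partitioned into poles is \emph{dipolar}. The next lemma is a variant of \cite[Lemma 17]{ACN}.

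\begin{lemma}\label{lem:dipolar}
Let $c=c_1+c_2+c_3$, where the $c_j$ are non-negative integers. Suppose that every strongly connected induced subgraph of $D$ with dichromatic number greater than $c$ has a dipolar set that is partitioned into (possibly empty) poles $S_1,S_2,S_3$ with $\dichi(S_j)\le c_j$. Then $\dichi(D)\le c$.
\end{lemma}
\begin{proof}
Otherwise, take a minimal induced subgraph $D'$ with $\dichi(D')>c$. It is strongly connected, so it has such a set $S$. Dicolor $D'-S$ with $c$ colors. Split these colors into palettes of sizes $c_1,c_2,c_3$, and dicolor $S_j$ from the $j$th palette. A monochromatic directed cycle must meet both $S$ and $D'-S$, and it meets only one $S_j$. It therefore has an arc from $S_j$ to $D'-S$ and an arc from $D'-S$ to $S_j$. This is impossible for a pole.
\end{proof}

Sections~\ref{sec:oneside} and~\ref{sec:dipolar} take place in the following setting.

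\begin{scenario}[Inductive hypothesis]\label{scen}
Let $\omega\ge2$ and $t\ge1$ be integers, and put $h=\omega/65$. Let $H$ be an orientation of $P_4$, and let $D$ be an $H$-free oriented graph with $\omega(D)\le\omega$. Call $X\subseteq V(D)$ \emph{thin} if $\omega(X)\le64h$. Assume that $\dichi(X)\le t$ for every thin set $X$.
\end{scenario}

A set that is complete to a clique with at least $h$ vertices is thin. The scenario passes to induced subgraphs, with the same $\omega$ and $t$. It also survives reversing all arcs of $D$ and $H$.

\section{Making one side of each neighborhood small}\label{sec:oneside}

\begin{lemma}\label{lem:oneside}
In Scenario~\ref{scen}, the set of vertices $v$ with both $\dichi(N^+(v))>\omega t$ and $\dichi(N^-(v))>\omega t$ is thin.
\end{lemma}
\begin{proof}
Suppose that this set contains a clique $Q$ with $m>64h$ vertices. Let $b\to c$ be an arc of $Q$. By Observation~\ref{obs:rule}, one of $N^\alpha(b)\sm N[c]$ and $N^\beta(c)\sm N[b]$ has clique number at most $\omega/2$. Charge the arc to the pair $(b,\alpha)$ in the first case, and to $(c,\beta)$ otherwise.

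There are $\binom m2$ arcs and at most $2m$ pairs. Hence some pair $(v,\varepsilon)$ is charged by at least $(m-1)/4$ arcs. Let $R$ be the set of their ends other than $v$. For $q\in R$, the set $N^\varepsilon(v)\sm N(q)$ has clique number at most $\max\{\omega/2,1\}$, so it is thin. The remainder of $N^\varepsilon(v)$ is complete to the clique $R\cup\{v\}$, which has at least $m/4>h$ vertices. So the remainder is thin too. Thus $\dichi(N^\varepsilon(v))\le(|R|+1)t\le\omega t$, a contradiction.
\end{proof}

\section{Building a dipolar set}\label{sec:dipolar}

Throughout this section we assume Scenario~\ref{scen}, and $s\ge t$ is an integer such that
\[\dichi(N^+(v))\le s\qquad\text{for all }v\in V(D).\]

\subsection{Choosing the first vertex of a search}

Lemma~\ref{lem:search} says nothing about the neighbors of $z_1$. Giving them their own colors would double the bound at every step of the induction. The next lemma avoids this.

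\begin{lemma}\label{lem:root}
Let $K$ be a clique with more than $64h$ vertices. There are a vertex $r\in K$ and a set $E$ with $N^+[K]\subseteq E\subseteq N[K]$ and $\dichi(E)\le3\omega s$, such that no vertex of $N(r)\sm E$ has an $\alpha$-neighbor outside $N(r)\cup E$.
\end{lemma}
\begin{proof}
Let $m=|K|$ and $U=V(D)\sm N^+[K]$. Every arc between $U$ and $K$ points to $K$. For $q\in K$, let $K_q=\{p\in K: q\in N^\beta(p)\}$. Let $U_q$ consist of the vertices of $U$ that are non-adjacent to $q$ and have at least $h$ neighbors in $K_q$.
\stmt{st:Uq}{$\dichi(U_q)\le t$ for every $q\in K$.}
Let $w,w'\in U_q$ with $w'\in N^\alpha(w)$, and let $p\in K_q$ be adjacent to $w$. Then $p$ is adjacent to $w'$, as otherwise Observation~\ref{obs:rule} for $w\to p$ would make $w'$ adjacent to $q$. Hence all vertices of a strong component of $D[U_q]$ have the same neighbors in $K_q$. The component is complete to these neighbors, so it is thin. This proves (\ref{st:Uq}).

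Let $K^*$ consist of $\lceil h\rceil$ vertices $q\in K$ with the largest values of $|K_q|$. Let $U^*$ be the set of vertices of $U$ complete to $K^*$; this set is thin. Define
\[E=N^+[K]\cup U^*\cup\bigcup_{q\in K}U_q.\]
Then $E\subseteq N[K]$. At most one vertex of $K$ has no in-neighbor in $K$, so
\[\dichi(E)\le(\omega s+1)+t+\omega t\le3\omega s.\]
\stmt{st:few}{Every vertex $w\notin E$ has fewer than $m/4$ neighbors in $K$.}
Let $T=N(w)\cap K$, let $\tau=|T|$, and let $n=m-\tau$. For $q\in K\sm T$ we have $w\notin U_q$. Hence $|K_q\cap T|<h$ and $|K_q|<n+h-1$. Since $w\notin U^*$, one such $q$ lies in $K^*$. It follows that $|K_q|<n+h-1$ for all $q\in K\sm K^*$, and that $|T\cap K^*|\le\lceil h\rceil-1<h$. Using $|K_q|\le n+\tau-1$ for $q\in T\cap K^*$, we get
\[\sum_{q\in T}|K_q|\le\tau(n+h-1)+h\tau.\]
For distinct $p,q\in K$, exactly one of $p\in K_q$ and $q\in K_p$ holds. Therefore
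\[\sum_{q\in T}|K_q|=\binom\tau2+n\tau-\sum_{q\in K\sm T}|K_q\cap T|\ge\binom\tau2+n\tau-nh.\]
Together these give $\tau^2/2\le h(n+2\tau)\le2hm$. As $h<m/64$, we obtain $\tau<m/4$. This proves (\ref{st:few}).

Choose $r\in K$ with at least $(m-1)/2$ $\beta$-neighbors in $K$. Suppose that some $w\in N(r)\sm E$ has an $\alpha$-neighbor $w'\notin N(r)\cup E$. By (\ref{st:few}), fewer than $m/2-1$ vertices of $K\sm\{r\}$ are adjacent to $w$ or $w'$. So some $\beta$-neighbor of $r$ in $K$ is adjacent to neither. This contradicts Observation~\ref{obs:rule} for the arc $w\to r$.
\end{proof}

\subsection{A dipolar set with only one expensive pole}

\begin{lemma}\label{lem:set}
Suppose that $D$ is strongly connected and $V(D)$ is not thin. If $H=\dP4$, suppose also that $\dichi(N^-(v))\le s$ for all $v$. Let $\gamma$ be the largest dichromatic number of a vertex set with clique number less than $\omega(D)$. Then $D$ has a dipolar set partitioned into three poles with dichromatic numbers at most $\gamma$, $(3\omega+1)s$, and $(3\omega+5)s$.
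\end{lemma}
\begin{proof}
The strong components of a tournament can be ordered so that all arcs between them point forward. A \emph{closing path} of a clique is a directed path of $D$ from its last strong component to its first. (For a strongly connected clique, a single vertex is a closing path.) Choose a maximum clique $K$ and a closing path $P=p_1\to\dots\to p_\ell$ of $K$ with $\ell$ as small as possible. Then $P$ is a shortest directed path from $p_1$ to $p_\ell$. The set $C=K\cup V(P)$ is strongly connected and has at least two vertices.

Partition $N[C]\sm C$ into three sets. The vertices of $X$ have both an in-neighbor and an out-neighbor in $C$. The vertices of $Z^+$ have only in-neighbors in $C$, and those of $Z^-$ have only out-neighbors in $C$. Our dipolar set is $S=N[C\cup X]$.
\stmt{st:Z}{No vertex of $C\cup X\cup Z^+$ has a $\beta$-neighbor outside $S$. No vertex of $Z^-$ has an $\alpha$-neighbor outside $S$.}
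This is clear for $C\cup X$. Let $w\in Z^+$. Since $K$ is a maximum clique, $w$ has a non-neighbor in $C$. By strong connectivity, some $p\in N(w)\cap C$ has an $\alpha$-neighbor $u\in C\sm N(w)$. By Observation~\ref{obs:rule} for $p\to w$, every $\beta$-neighbor of $w$ lies in $N[p]\cup N(u)\subseteq S$. The argument for $Z^-$ is symmetric. This proves (\ref{st:Z}).

Let $r$ and $E$ be given by Lemma~\ref{lem:root} for $K$. We list $C\cup X$ as a $\beta$-search that starts at $r$.
\begin{itemize}
\item If $\beta=-$, walk inside $K$ from $r$ to $p_1$, and then forward along $P$.
\item If $\beta=+$, walk against the arcs inside $K$ from $r$ to $p_\ell$, and then backward along $P$.
\end{itemize}
Next list the remaining vertices of $K$. This is possible because, inside $K$, every vertex is reachable from $p_\ell$ and reaches $p_1$. Finally list $X$ in any order.

Every vertex of $S$ has a first neighbor in this search. Partition $S\sm E$ into the following sets:
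\begin{itemize}
\item $A$, the vertices whose first neighbor is an out-neighbor;
\item $W$, the vertices whose first neighbor is an in-neighbor in $C$;
\item $Y$, the vertices whose first neighbor is an in-neighbor in $X$.
\end{itemize}
\stmt{st:A}{No vertex of $A$ has an $\alpha$-neighbor outside $S$, and $\dichi(A)\le\max_v\dichi(N^-(v))$.}
Every $\alpha$-neighbor $w'\notin E$ of a vertex $w\in A$ satisfies $i(w')\le i(w)$. This follows from Lemma~\ref{lem:root} if $i(w)=1$, and from Lemma~\ref{lem:search}(a) otherwise. Hence $w'\in S$. Also, $i(\cdot)$ is constant on every directed cycle of $D[A]$. This proves (\ref{st:A}).
\stmt{st:Y}{No vertex of $Y$ has a $\beta$-neighbor outside $S$, and $\dichi(Y)\le s$.}
The vertices of $Y$ lie outside $N[C]$. So they keep their first neighbors if we list $C$ as an $\alpha$-search instead, followed by $X$ in the same order. The new sequence is an $\alpha$-search, and Lemma~\ref{lem:search}(b) proves (\ref{st:Y}).
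\stmt{st:W}{There is a set $R\subseteq W$, empty unless $H=\dP4$, such that $\dichi(R)\le\gamma$ and $\dichi(W\sm R)\le4s$.}
A vertex $w\in W$ lies outside $N^+[K]$. So its first neighbor lies in $V(P)\sm K$, and it is also the first neighbor of $w$ in our traversal of $P$. If $\alpha=\beta$, then this traversal is an $\alpha$-search starting in $K$, and Lemma~\ref{lem:search}(b) gives $\dichi(W)\le s$.

Now let $\alpha\ne\beta$. The opposite traversal of $P$ is then an $\alpha$-search starting in $K$. Let $W_1$ consist of the vertices of $W$ whose first neighbor in the opposite traversal is also an in-neighbor. That neighbor is not in $K$, so Lemma~\ref{lem:search}(b) gives $\dichi(W_1)\le s$. For $w\in W_2=W\sm W_1$, let $\varphi(w)$ and $\lambda(w)$ be the smallest and largest $j$ such that $w$ is adjacent to $p_j$. The two corresponding arcs have opposite directions at $w$, so $\varphi(w)<\lambda(w)$.

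\emph{Case 1: $(\alpha,\beta)=(+,-)$.} Here $p_{\varphi(w)}\to w\to p_{\lambda(w)}$ for all $w\in W_2$. If $w\to w'$ is an arc in $W_2$, then $\lambda(w')\le\varphi(w)+3$ because $P$ is a shortest path. Hence $\varphi(w')\le\varphi(w)+2$. Among vertices with a fixed residue of $\varphi$ modulo $3$, the value of $\varphi$ therefore never increases along an arc. The vertices with $\varphi(w)=j$ lie in $N^+(p_j)$, so $\dichi(W_2)\le3s$.

\emph{Case 2: $H=\dP4$.} Here $p_{\lambda(w)}\to w\to p_{\varphi(w)}$ for all $w\in W_2$, and $\lambda(w)\le\ell-1$ because $p_\ell\in K$. Let $R=\{w\in W_2:\varphi(w)\ge3\}$. Then $W_2\sm R\subseteq N^-(p_1)\cup N^-(p_2)$, so $\dichi(W_2\sm R)\le2s$. It remains to show that $R$ contains no maximum clique of $D$.

Suppose that $J\subseteq R$ is one. Then $\ell\ge5$, so $J$ is not strongly connected by the minimality of $\ell$. Take $v$ in the last strong component of $J$ and $w$ in the first, so that $w\to v$. Put $i=\lambda(w)$ and $j=\varphi(v)$. We find a directed walk from $v$ to $w$ with fewer than $\ell$ vertices, contrary to the choice of $K$ and $P$.

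If $j\le i$, then $v,p_j,\dots,p_i,w$ is such a walk, since $i-j+3\le\ell-1$. So let $i<j$. Then $4\le i<j\le\ell-2$, and hence $\ell\ge7$. It suffices to find a directed path from $p_j$ to $p_i$ with at most four vertices. The path $p_i\to w\to v\to p_j$ has a chord, which can only join $p_i$ and $p_j$. If $p_j\to p_i$, we are done. Otherwise $j=i+1$, as $P$ is a shortest path. The path $p_{i-1}\to p_i\to p_j\to p_{j+1}$ also has a chord, and this chord points backward along $P$. Each of the three possible chords gives the required path. This proves (\ref{st:W}).

\medskip
Note that $W$ and $E\sm Z^-$ are subsets of $C\cup X\cup Z^+$. By (\ref{st:Z}), (\ref{st:Y}), and (\ref{st:W}), the set
\[S_3=(E\sm Z^-)\cup(W\sm R)\cup Y\]
is a pole of $S$ with $\dichi(S_3)\le(3\omega+5)s$. If $H\ne\dP4$, put $S_1=A$ and $S_2=E\cap Z^-$. Every in-neighborhood has clique number less than $\omega(D)$, so $\dichi(A)\le\gamma$ by (\ref{st:A}). If $H=\dP4$, put $S_1=R$ and $S_2=A\cup(E\cap Z^-)$. Now (\ref{st:A}) gives $\dichi(A)\le s$. In both cases $S_1$ and $S_2$ are poles by (\ref{st:Z}) and (\ref{st:A}), and they satisfy the stated bounds.
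\end{proof}

\begin{corollary}\label{cor:additive}
If $H\ne\dP4$, or if $\dichi(N^-(v))\le s$ for all $v$, then $\dichi(D)\le9\omega^2s$.
\end{corollary}
\begin{proof}
Let $g(k)$ be the largest dichromatic number of a vertex set of $D$ with clique number at most $k$, so that $g(0)=0$. Let $k\ge1$, and apply Lemma~\ref{lem:dipolar} to such a set with
\[(c_1,c_2,c_3)=\bigl(g(k-1),\,(3\omega+1)s,\,(3\omega+5)s\bigr).\]
A subgraph with dichromatic number greater than $c_1+c_2+c_3$ is not thin, so Lemma~\ref{lem:set} supplies the dipolar sets. Hence $g(k)\le g(k-1)+(6\omega+6)s\le g(k-1)+9\omega s$, and so $g(\omega)\le9\omega^2s$.
\end{proof}

\subsection{Removing the extra assumption in the $\dP4$-free case}

\begin{lemma}\label{lem:outsmall}
For every orientation $H$ of $P_4$, we have $\dichi(D)\le42\omega^5s$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:additive} we may assume that $H=\dP4$, so $\alpha=-$. Put $e=3\omega s$. The \emph{rank} of a vertex $v$ is the least integer $j\ge0$ for which some $F\subseteq V(D)$ satisfies
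\[\dichi(F)\le(\omega-j)e\qquad\text{and}\qquad\omega(N^-(v)\sm F)\le j.\]
Taking $F=\emptyset$ shows that all ranks are less than $\omega$. Let $V_j$ be the set of vertices of rank $j$. Let $B_j$ be the set of $v\in V_j$ with $\dichi(N^-(v)\cap V_j)>(\omega+1)e$.

We claim that $B_j$ is thin. Otherwise, apply Lemma~\ref{lem:root} to a largest clique in $B_j$ to obtain $r\in B_j$ and $E$. Let $F$ witness the rank of $r$. Since $\dichi(E\cup F)\le(\omega-j+1)e$, there is a vertex $x\in N^-(r)\cap V_j$ outside $E\cup F$. By Lemma~\ref{lem:root}, all in-neighbors of $x$ outside $E$ lie in $N(r)\sm E$, which is a subset of $N^-(r)$. So adding $x$ to a clique of $N^-(x)\sm(E\cup F)$ gives a clique of $N^-(r)\sm F$. Thus $j\ge1$, and $E\cup F$ shows that $x$ has rank at most $j-1$. This contradiction proves the claim.

Corollary~\ref{cor:additive} applies to $D[V_j\sm B_j]$ with $(\omega+1)e$ in place of $s$. Therefore
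\[\dichi(V_j)\le t+27\omega^3(\omega+1)s\le42\omega^4s.\]
Summing over the $\omega$ ranks completes the proof.
\end{proof}

\section{Computing the $\dichi$-binding function}\label{sec:bound}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We use induction on $\omega=\omega(D)$. The case $\omega=1$ is trivial. For $\omega\ge2$, put $k=\lfloor64\omega/65\rfloor$, so that $1\le k<\omega$. By induction, Scenario~\ref{scen} holds with $t=\lfloor k^{300\log k}\rfloor$.

By Lemma~\ref{lem:oneside}, $V(D)$ is the union of a thin set and the two sets
\[V^\varepsilon=\{v:\dichi(N^\varepsilon(v))\le\omega t\},\qquad\varepsilon\in\{+,-\}.\]
Apply Lemma~\ref{lem:outsmall} with $s=\omega t$ to $D[V^+]$, and to $D[V^-]$ with all arcs reversed. This gives
\[\dichi(D)\le(84\omega^6+1)t\le\omega^{13}t.\]
Put $x=\log\omega\ge1$ and $\eta=\log(65/64)$, so that $0.022<\eta<0.023$. Then
\[\log\dichi(D)\le13x+300(x-\eta)^2=300x^2+13x-300\eta(2x-\eta)\le300x^2,\]
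because $300\eta(2x-\eta)\ge300\cdot0.022\cdot1.977x>13x$.
\end{proof}

\begin{corollary}\label{cor:chi}
If $H$ is $\to\leftarrow\leftarrow$ or $\leftarrow\leftarrow\to$, then every nonempty $H$-free oriented graph $D$ satisfies $\chi(D)\le\omega(D)^{1+300\log\omega(D)}$.
\end{corollary}
\begin{proof}
By reversing arcs we may assume that $H$ is $\to\leftarrow\leftarrow$. Chvátal \cite{Chv} proved that a graph is perfect if its vertices can be ordered so that no induced path $abcd$ has both $a<b$ and $d<c$. A topological order of an acyclic $H$-free oriented graph has this property. So every color class of a dicoloring of $D$ has chromatic number at most $\omega(D)$, and Theorem~\ref{thm:upper} gives the bound.
\end{proof}

\section{Long directed paths are not $\dichi$-bounding}\label{sec:counter}

\subsection{Windows in a Zykov graph}

We need an acyclic digraph $G$ with large chromatic number that has at most one directed path from any vertex to any other. The usual orientation of Zykov's graphs \cite{Zy,KT} has these properties. Let $G_1$ be a single vertex. To form $G_{n+1}$, take disjoint copies of $G_1,\dots,G_n$. For each choice of one vertex from every copy, add a new vertex with an arc from each chosen vertex.

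New vertices are sinks and have one in-neighbor in each copy. So $G_{n+1}$ is acyclic and its directed paths are unique. In any proper coloring of $G_{n+1}$ we can, by induction, choose vertices of distinct colors from the $n$ copies. Hence $\chi(G_{n+1})\ge n+1$.

Fix $k\ge1$, and let $G$ be such a digraph with $\chi(G)>2^{2^{2^{3k}}}$. Write $u\preceq v$ if $G$ has a directed path, possibly trivial, from $u$ to $v$. Let $d(u,v)$ be its length. By uniqueness,
\begin{equation}\label{eq:add}
d(u,w)=d(u,v)+d(v,w)\qquad\text{whenever }u\preceq v\preceq w.
\end{equation}

A \emph{window} is a directed path $x=(x_1,x_2,x_3,x_4)$ of $G$. The \emph{offset} $\sigma(x,y)$ of two windows is $d(x_2,y_2)$ if $x_2\preceq y_2$, and $-d(y_2,x_2)$ if $y_2\preceq x_2$. Otherwise it is undefined.

The digraphs $D_2,D_3,D_4$ all have the windows as their vertices. They all contain the \emph{$\w S$-arcs}
\[x\to y\qquad\text{whenever}\qquad(y_2,y_3,y_4)=(x_1,x_2,x_3),\]
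which have offset $-1$. Their remaining arcs $x\to y$ are as follows.
\begin{itemize}
\item In $D_2$, there is a \emph{long arc} if $x_4\preceq y_1$ and $\sigma(x,y)$ is odd.
\item In $D_3$, there is a \emph{long arc} if $x_3\preceq y_1$ and $\sigma(x,y)\not\equiv0\pmod3$.
\item In $D_4$, there is a \emph{$\w V$-arc} if $x_3\preceq y_1$, $x_4\preceq y_2$, and $\sigma(x,y)\equiv2\pmod4$. There is an \emph{$\w F$-arc} if $x_3\preceq y_2$ and $\sigma(x,y)$ is odd and at least $3$.
\end{itemize}

\begin{lemma}\label{lem:basic}
For $m\in\{2,3,4\}$, the digraph $D_m$ is an oriented graph with $\omega(D_m)\le m$ and $\dichi(D_m)>k$.
\end{lemma}
\begin{proof}
Every arc has offset $-1$ or offset at least $2$, so there are no loops or directed cycles of length two. No arc of $D_m$ has offset divisible by $m$. The second vertices of the windows in a clique therefore form a chain under $\preceq$. By (\ref{eq:add}), their distances from the least of them are distinct modulo $m$. Hence $\omega(D_m)\le m$.

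If $x\to y\to z$ are two $\w S$-arcs, then $(z_3,z_4)=(x_1,x_2)$ and $\sigma(z,x)=2$. So $z\to x$ is an arc of both $D_3$ and $D_4$. Similarly, three consecutive $\w S$-arcs close into a directed cycle in $D_2$. Consequently, a dicoloring of $D_m$ has no monochromatic directed path of three $\w S$-arcs.

Suppose that $D_m$ has a dicoloring with $k$ colors. Label each window by its color and by the length of a longest monochromatic directed path of $\w S$-arcs that starts at it. The $\w S$-arcs form an acyclic digraph, so the two ends of an $\w S$-arc get different labels. There are at most $3k$ labels.

We finish with the standard argument for line digraphs \cite{HE}. Call a labeling of the $j$-vertex directed paths of $G$ \emph{proper} if $(v_1,\dots,v_j)$ and $(v_2,\dots,v_{j+1})$ get different labels for every directed path $(v_1,\dots,v_{j+1})$. We have a proper labeling for $j=4$. Given one for $j+1$, label $(v_1,\dots,v_j)$ by the set of labels of its extensions $(v_1,\dots,v_j,v)$. This is proper, since the label of $(v_1,\dots,v_{j+1})$ belongs to the set of $(v_1,\dots,v_j)$ but not to the set of $(v_2,\dots,v_{j+1})$. Three such steps give a proper coloring of $G$ with at most $2^{2^{2^{3k}}}$ colors, a contradiction.
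\end{proof}

We will find chords of a directed path in $D_m$ by following a chain of $G$ through its windows.

\begin{observation}\label{obs:track}
Let $x^0\to\dots\to x^n$ be a directed path in $D_m$. Suppose that
\[x^0_{j_0}\preceq x^1_{j_1}\preceq\dots\preceq x^n_{j_n}\qquad\text{with } j_0\ge2\ge j_n.\]
Then $x^0_2\preceq x^n_2$, and $\sigma(x^0,x^n)$ is the sum of the offsets of the $n$ arcs.
\end{observation}
\begin{proof}
If $x\to y$ is an arc and $x_i\preceq y_j$, then $d(x_i,y_j)=\sigma(x,y)+j-i$. For an $\w S$-arc this holds because both windows lie on one directed path. For any other arc, apply (\ref{eq:add}) to the chains $x_1\preceq x_2\preceq y_2\preceq y_4$ and $x_1\preceq x_i\preceq y_j\preceq y_4$. Now add up the distances along the given chain, extended by $x^0_2$ at the start and by $x^n_2$ at the end.
\end{proof}

We call $j_0,\dots,j_n$ the \emph{positions} of the chain. An $\w S$-arc lets us pass from position $j\le3$ to position $j+1$.

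\subsection{The cases of clique number two and three}

\begin{lemma}\label{lem:23}
The oriented graph $D_2$ is $\dP{10}$-free, and $D_3$ is $\dP7$-free.
\end{lemma}
\begin{proof}
Consider an induced directed path in $D_2$. It has no three consecutive $\w S$-arcs. A long arc takes every position to $1$. Hence, along a subpath from $x$ to $y$ that begins and ends with a long arc, we can follow a chain from $x_4$ to $y_1$. All arcs have odd offset. So if the subpath has an odd number of arcs, then Observation~\ref{obs:track} shows that $x\to y$ is a long arc.

Among any three long arcs of the path, two are the first and last arcs of a subpath with an odd number of arcs. This would give a chord. So there are at most two long arcs, and at most $2+3\cdot2=8$ arcs in all.

Now consider an induced directed path in $D_3$. It has no two consecutive $\w S$-arcs, and a long arc takes every position $j\le3$ to $1$. Suppose that it has long arcs $e_1,e_2,e_3$, in this order. For $i<j$, let $\sigma_{ij}$ be the sum of the offsets along the subpath that begins with $e_i$ and ends with $e_j$. The ends $x,y$ of this subpath satisfy $x_3\preceq y_1$ and $\sigma(x,y)=\sigma_{ij}$. They are non-adjacent, so $3$ divides $\sigma_{ij}$. But $\sigma_{12}+\sigma_{23}-\sigma_{13}$ is the offset of $e_2$, which is not divisible by $3$. So there are at most two long arcs, and at most five arcs in all.
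\end{proof}

\subsection{The $\dP6$-free case}

The \emph{word} of a directed path in $D_4$ lists the types $\w S,\w V,\w F$ of its arcs in order.

\begin{lemma}\label{lem:words}
The ends of a directed path in $D_4$ are adjacent if its word is $\w{SS}$, $\w{VVV}$, or one of the twelve words in the table below.
\end{lemma}
\begin{proof}
The word $\w{SS}$ was handled in Lemma~\ref{lem:basic}. A $\w V$-arc takes every position $j\le3$ to $1$, and it takes position $4$ to $2$. An $\w F$-arc takes every position $j\le3$ to $2$. Let $x$ and $y$ be the first and last vertices of the path.

For $\w{VVV}$, the positions $4,2,1,1$ give $x_4\preceq y_1$. The offsets sum to $2$ modulo $4$, so $x\to y$ is a $\w V$-arc.

For each remaining word, the table gives the positions of a chain. It also gives a lower bound on the sum of the offsets, using that $\w S$-, $\w V$-, and $\w F$-arcs have offsets $-1$, at least $2$, and at least $3$.
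\[
\begin{array}{llc|llc}
\text{word}&\text{positions}&\text{sum}\ge&\text{word}&\text{positions}&\text{sum}\ge\\\hline
\w{VF}&3,1,2&5&\w{SVV}&3,4,2,1&3\\
\w{FV}&3,2,1&5&\w{SVSF}&3,4,2,3,2&3\\
\w{FFF}&3,2,2,2&9&\w{FSVS}&3,2,3,1,2&3\\
\w{FSF}&3,2,3,2&5&\w{VSFF}&3,1,2,2,2&7\\
\w{VSV}&3,1,2,1&3&\w{FFSV}&3,2,2,3,1&7\\
\w{VVS}&3,1,1,2&3&\w{VSFSV}&3,1,2,2,3,1&5
\end{array}
\]
In every case $x_3\preceq y_2$. Each word has an odd number of letters other than $\w V$, so the sum of the offsets is odd. By Observation~\ref{obs:track}, $x\to y$ is an $\w F$-arc.
\end{proof}

\begin{lemma}\label{lem:4}
The oriented graph $D_4$ is $\dP6$-free.
\end{lemma}
\begin{proof}
The word of an induced $\dP6$ has five letters. It contains none of the fourteen words of Lemma~\ref{lem:words} as a block of consecutive letters. Note that this list of fourteen words is closed under reversal.

The block $\w{VV}$ does not occur, since $\w{VVV}$, $\w{VVS}$, $\w{VF}$, and their reversals are excluded. So every letter next to a $\w V$ is an $\w S$. The block $\w{SVS}$ does not occur either, since $\w{SS}$, $\w{VSV}$, $\w{SVSF}$, and $\w{FSVS}$ prevent us from extending it on either side. Hence $\w V$ can only be the first or the last letter.

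Suppose that the word begins with $\w V$, and hence with $\w{VS}$. The third letter is $\w F$, because $\w{SS}$ and $\w{VSV}$ are excluded. The fourth is $\w S$, because $\w{FV}$ and $\w{VSFF}$ are excluded. Then $\w{SS}$, $\w{FSF}$, and $\w{VSFSV}$ exclude every choice for the fifth. By symmetry, the word does not end with $\w V$.

Thus only $\w S$ and $\w F$ occur. Since $\w{SS}$ and $\w{FSF}$ are excluded, none of the three middle letters is $\w S$. So they spell $\w{FFF}$, a contradiction.
\end{proof}

Theorem~\ref{thm:lower} follows from Lemmas~\ref{lem:basic}, \ref{lem:23}, and~\ref{lem:4}.

\section{Conclusion}

With Conjecture~\ref{con:acn} disproved, the natural problem is to determine which oriented forests are $\dichi$-bounding. Among directed paths only one case remains: $\dP n$ is $\dichi$-bounding for $n\le4$ and is not for $n\ge6$. Our construction does not settle $\dP5$, because the word $\w{SFFS}$ is not excluded. For triangle-free oriented graphs, the open cases are $\dP7$, $\dP8$, and $\dP9$. Our examples also leave open the antidirected paths on five or more vertices.

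The question from \cite{CMPRS} of whether an orientation of $P_4$ is \emph{polynomially} $\dichi$-bounding remains open. Our recursion would give a polynomial if its loss of $\omega^{O(1)}$ per step could be made constant. For undirected $P_5$-free graphs, Nguyen \cite{Ng} improved the quasi-polynomial bound of \cite{SSS} to a polynomial one. It would be interesting to know whether his methods carry over.

\end{document}
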